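\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{subs}[theorem]{ }
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ini}{in}

\title{Singularities of degenerate theta divisors and Ising partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the diagonal periods go to infinity, the theta function in $n$ variables becomes the partition function of an Ising model with $n$ spins and complex couplings. We prove Casalaina-Martin's multiplicity conjecture for all these limits, in every characteristic: if the interaction graph is connected, the points of multiplicity at least $m$ have codimension at least $2m-1$. The loci attaining this bound are products over the blocks of the graph. In characteristic zero each factor is a theta divisor, a point, or a Brill-Noether locus attached to KdV solitons. As a consequence we determine when the singular locus has codimension three. We also obtain the conjecture for a class of non-archimedean abelian varieties of any characteristic.
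\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Theta$ be an irreducible theta divisor on a complex principally polarized abelian variety of dimension $n$, and let $\Sing_m(\Theta)$ be its set of points of multiplicity at least $m$. Casalaina-Martin \cite[Question 4.7]{C1} asked whether
\begin{equation}\label{eqCM}
\dim \Sing_m(\Theta)\le n-2m+1 .
\end{equation}
For $m\ge 2$, equality is conjectured in \cite[Conj. 1.11]{SY} to occur only for hyperelliptic Jacobians and intermediate Jacobians of cubic threefolds.

Koll\'ar \cite{Ko} proved the bound $n-m$, and Ein-Lazarsfeld \cite{EL} the bound $n-m-1$ for $m\ge2$. The conjectured multiplicity bound holds for Prym varieties \cite{C2} and for isolated singularities \cite{MuP}. Meng-Popa \cite{MeP} deduce both conjectures from the generic vanishing conjecture, except for the case of a single point of multiplicity $(n+1)/2$, and one version of their preprint also contains a proof of the generic vanishing conjecture. They show moreover that $\dim\Sing_2(\Theta)=n-3$ only for hyperelliptic Jacobians.

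This article is about the same questions on the boundary of the moduli space, where to my knowledge they have not been treated beyond the case of curves. The results above do not apply there, since multiplicities can jump up in a limit. We find that (\ref{eqCM}) survives the degeneration described next, while the list of equality cases changes.

Let $K$ be an algebraically closed field and $V$ a set with $n\ge 1$ elements. Fix \emph{couplings} $a_{ij}=a_{ji}\in K^*$ for $i\ne j$ in $V$, and put
$$
Z(x)=\sum_{S\subset V}(-1)^{|S|}a_S\,x^S,\qquad a_S=\prod_{\{i,j\}\subset S}a_{ij},\qquad x^S=\prod_{i\in S}x_i .
$$
The \emph{interaction graph} $G$ has vertex set $V$ and an edge $ij$ whenever $a_{ij}\neq 1$. We view $Z$ as a section of $\mathcal O(1,\ldots,1)$ on $P=(\bP^1)^V$, and from now on $\Theta\subset P$ is its divisor. It is irreducible exactly when $G$ is connected. Let $T=(K^*)^V\subset P$.

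Over $\mathbb C$, the polynomial $Z$ is the partition function of an Ising model with arbitrary complex couplings and fields. It is also the limit for $q_1,\ldots,q_n\to0$ of Riemann's theta function, written multiplicatively as
\begin{equation}\label{eqTheta}
\theta(x)=\sum_{k\in\bZ^n}\ \prod_i (-x_i)^{k_i}q_i^{k_i(k_i-1)/2}\prod_{i<j}a_{ij}^{k_ik_j}.
\end{equation}
The limiting abelian variety is $P$ with opposite faces glued by translations, see \cite{M1, AN}. These limits have $\binom n2$ moduli, while Jacobians of rational $n$-nodal curves account for only $2n-3$.

\begin{theorem}\label{thmMain}
Assume that $G$ is connected. Then, in any characteristic:
\begin{enumerate}[(i)]
\item $\dim\Sing_m(\Theta)\le n-2m+1$ for every $m\ge1$, and every component of this dimension meets $T$. In particular all multiplicities are at most $(n+1)/2$.
\item $\mult_p\Theta+\mult_q\Theta\le n$ for any two distinct points $p,q\in T$.
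\end{enumerate}
\end{theorem}

Koll\'ar's bound was extended to degenerations by Alexeev \cite{Al}. For $\Theta\cap T$ the best bound I know in the literature is $n-m-1$ for $m\ge 2$ in characteristic zero. It follows from the theorem of Bath-Musta\c t\u a-Walther \cite{BMW} that irreducible polynomials of degree at most one in each variable have rational singularities. For couplings coming from a nodal curve, the multiplicity bound on $T$ follows from the theorems of Riemann and Clifford for such curves \cite{CK, EKS}.

The multiplicity bound has an elementary reformulation.

\begin{cor}\label{corDeg}
Let $G$ be connected and $p\in T$. The weight $S\mapsto a_Sp^S$, viewed as a polynomial function on $\{0,1\}^V$, has degree at least $(n-1)/2$.
\end{cor}

For weights with values $\pm1$ in characteristic zero this follows by summing influences, as in Nisan-Szegedy \cite{NS}. Lemma \ref{lemAv} below is an algebraic counterpart of that averaging.

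We turn to equality. Call a subvariety $W\subset T$ \emph{extremal of multiplicity $m$} if it lies in $\Sing_m(\Theta)$ and has codimension $2m-1$. Say that the couplings are \emph{of KdV type} if
\begin{equation}\label{eqKdV}
a_{ij}=\left(\frac{p_i-p_j}{p_i+p_j}\right)^2
\end{equation}
for some $p_i\in K^*$ with distinct squares. These are the couplings of Hirota's KdV solitons \cite{Hi}, and they come from rational nodal hyperelliptic curves \cite{M2}. Recall that the \emph{blocks} of $G$ are its maximal connected subgraphs without cut vertex. For $B\subset V$ write $Z_B$ for the polynomial defined by the couplings inside $B$, and $T_B\subset T$ for the corresponding coordinate subtorus.

\begin{theorem}\label{thmEq}
Let $K$ have characteristic zero. Let $G$ be connected, with $n\ge 2$ and blocks $B_1,\ldots,B_r$.
\begin{enumerate}[(i)]
\item The extremal subvarieties of $T$ are the closures of the products $W_1\cdots W_r$, where each $W_k\subset T_{B_k}$ is extremal for $Z_{B_k}$. The multiplicities satisfy $m-1=\sum_k(m_k-1)$.
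\item If $r=1$ and there is an extremal subvariety of positive dimension and multiplicity at least $2$, then the couplings are of KdV type.
\item If the couplings are of KdV type, there is exactly one extremal subvariety of multiplicity $m$ for each $1\le m\le (n+1)/2$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{corThree}
Let $K$ have characteristic zero and let $G$ be connected, with $n\ge3$. Then $\dim\Sing_2(\Theta)=n-3$ if and only if some block with at least three vertices is of KdV type.
\end{cor}

Thus one KdV triangle attached at a vertex of an arbitrary connected model creates singularities in codimension three. A graph whose blocks are all KdV triangles has a point of multiplicity $(n+1)/2$, for any odd $n\ge 3$.

One case is not classified here, as in \cite{MeP}: the graphs without cut vertex, with $n\ge5$, that carry an extremal point. Such a point is unique by Theorem \ref{thmMain} (ii).

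Finally, we get (\ref{eqCM}) for some smooth abelian varieties, including in positive characteristic. Let $L$ be the completed algebraic closure of a complete discretely valued field. For $q_i,a_{ij}\in L$ with $0<|q_i|<1$ and $|a_{ij}|=1$, the series (\ref{eqTheta}) defines the theta divisor of a principally polarized abelian variety over $L$, by \cite{M1}. This variety is the quotient of $(L^*)^n$ by the group generated by the rows of the matrix with diagonal entries $q_i$ and off-diagonal entries $a_{ij}$.

\begin{theorem}\label{thmUnif}
If $|a_{ij}-1|=1$ for all $i\ne j$, then this theta divisor satisfies (\ref{eqCM}) for all $m\ge1$.
\end{theorem}

\begin{subs}{\bf Organization.}
Section \ref{secPoly} contains elementary facts on orders of vanishing. In Section \ref{secMain} we prove Theorem \ref{thmMain} by an induction that compares a subvariety with its translates. Section \ref{secKdV} treats couplings of KdV type. Theorem \ref{thmEq} is proved in Section \ref{secEq}, and Theorem \ref{thmUnif} in Section \ref{secUnif}.
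\end{subs}

\begin{subs}{\bf Notation.}
Subvarieties are closed and irreducible. The order of a polynomial along a subvariety is its order at a general closed point, which is also its least order at a point of the subvariety. For $W\subset T_B$, we write $m(W)$ for the order of $Z_B$ along $W$, and $\codim W$ is taken in $T_B$. The first nonzero Taylor term of $f$ at a given point is $\ini f$. A \emph{basis} of $W$ is a set $I$ of $\dim W$ coordinates such that $W\to T_I$ is dominant. We write $V-j$ for $V\setminus\{j\}$, and $\triangle$ for symmetric difference.
\end{subs}

\section{Multi-affine polynomials}\label{secPoly}

A polynomial is \emph{multi-affine} if it has degree at most one in each variable. If $f=A(y)-x\,B(y)$ with $x$ a single variable, then expanding in $x-\xi$ gives
\begin{equation}\label{eqOne}
\ord_{(y,\xi)}f=\min\{\ord_y(A-\xi B),\ 1+\ord_yB\}.
\end{equation}

\begin{lemma}\label{lemTwo}
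Let $f\neq0$ be multi-affine in $k$ variables, and let $p,q\in K^k$ differ in every coordinate. Then $\ord_pf+\ord_qf\le k$.
\end{lemma}

\begin{proof}
Write $f$ in the basis $\prod_{i\in S}(x_i-p_i)\prod_{i\notin S}(x_i-q_i)$. Among the sets $S$ that occur, the least $|S|$ is $\ord_pf$ and the least $k-|S|$ is $\ord_qf$.
\end{proof}

\begin{lemma}\label{lemDeg}
For $p\in T$, the function $S\mapsto a_Sp^S$ on $\{0,1\}^V$ has degree $n-\ord_pZ$.
\end{lemma}

\begin{proof}
Let $s_i$ be the indicator of $i\in S$, and write the function as $\sum_R\gamma_R\prod_{i\notin R}(1-s_i)$. Then $Z(px)=\sum_R\gamma_R\prod_{i\in R}(1-x_i)$. Both the degree and the order are read off from the least $|R|$ with $\gamma_R\ne0$.
\end{proof}

\begin{subs}{\bf Fixing spins.}
Let $O\subset V$. For $S\subset O$ define $a^S\in T_{V\setminus O}$ by $(a^S)_i=\prod_{j\in S}a_{ij}$, and write $a^j$ for $a^{\{j\}}$. Then
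\begin{equation}\label{eqExp}
Z(x)=\sum_{S\subset O}(-1)^{|S|}a_S\,x^S\,Z_{V\setminus O}(a^Sx),\qquad Z_{V\setminus O}=\prod_CZ_C,
\end{equation}
where $C$ runs over the connected components of $G\setminus O$. For a subvariety $Y\subset T_{V\setminus O}$, let $Y_C$ be the closure of its projection to $T_C$, and put
$$
\mu_Y(S)=m(a^SY)=\sum_C m(a^SY_C).
$$

Let $D\subset P$ be a subvariety. Let $O$ be the set of coordinates that are identically $0$ or identically $\infty$ on $D$, and let $S_0\subset O$ consist of those equal to $\infty$. The other coordinates identify a dense open part of $D$ with a subvariety $Y\subset T_{V\setminus O}$. Using $1/x_j$ as local coordinate for $j\in S_0$, we get from (\ref{eqExp})
\begin{equation}\label{eqBd}
\mult_D\Theta=\min_{S\subset O}\bigl(|S\triangle S_0|+\mu_Y(S)\bigr).
\end{equation}
\end{subs}

\begin{subs}{\bf Symmetry.}
Put $\kappa_i=\prod_{j\ne i}a_{ij}^{-1}$. Then $a_{V\setminus S}=a_Va_S\kappa^S$, so that
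\begin{equation}\label{eqSym}
Z(x)=(-1)^na_Vx^VZ(\kappa/x).
\end{equation}
Hence the involution $\iota(x)=\kappa/x$ preserves $\Theta$ and its multiplicities.
\end{subs}

\section{Proof of Theorem \ref{thmMain}}\label{secMain}

In this section $G$ is connected. The statement that carries the induction is the following.

\begin{prop}\label{propTr}
For every subvariety $W\subset T$ and every $b\in T$ with $b\ne1$,
$$
m(W)+m(bW)\le\codim W.
$$
\end{prop}

We assume the proposition for connected graphs with fewer than $n$ vertices. Under this assumption we prove five lemmas, valid for connected graphs with at most $n$ vertices, and then the proposition for $G$. Once the induction is complete, the lemmas hold unconditionally.

\begin{lemma}\label{lemAv}
Let $\emptyset\ne O\subset V$ and let $Y\subset T_{V\setminus O}$ be a subvariety. The average of $2\mu_Y(S)$ over all $S\subset O$ is at most $\codim Y$.

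If equality holds, then $2\mu_Y(S)-\codim Y$, as a function of $S$, is a linear combination of the functions $(-1)^{|S\cap N(C)|}$. Here $C$ runs over the components of $G\setminus O$, and $N(C)\subset O$ is the set of vertices adjacent to $C$.
\end{lemma}

\begin{proof}
Since $G$ is connected, each $N(C)$ is nonempty. For $j\in N(C)$ the projection of $a^j$ to $T_C$ is not $1$. By the induction hypothesis,
\begin{equation}\label{eqPair}
m(a^SY_C)+m(a^{S\triangle\{j\}}Y_C)\le\codim Y_C
\end{equation}
for every $S$. So the average of $2m(a^SY_C)$ is at most $\codim Y_C$. Also $\sum_C\codim Y_C\le\codim Y$, because $Y\subset\prod_CY_C$. This proves the inequality. (For $O=V$ both sides are zero.)

If equality holds, then $\sum_C\codim Y_C=\codim Y$, and (\ref{eqPair}) is an equality for all $C$, $S$ and $j\in N(C)$. Thus $2m(a^SY_C)-\codim Y_C$ changes sign when an element of $N(C)$ is added to or removed from $S$. It does not depend on the other elements of $O$. Hence it is a multiple of $(-1)^{|S\cap N(C)|}$. Now sum over $C$.
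\end{proof}

\begin{lemma}\label{lemBound}
Every subvariety $W\subset T$ satisfies $2m(W)\le\codim W+1$. Suppose that equality holds, that is, $W$ is extremal. Let $j\in V$, and let $Y$ be the closure of the projection of $W$ to $T_{V-j}$. Then $\dim Y=\dim W$ and
$$
m(Y)=m(a^jY)=m(W)-1 .
$$
Moreover $W$ has only one point over a general point of $Y$.
\end{lemma}

\begin{proof}
Put $m=m(W)$. Write $Z=A-x_jB$ with $A=Z_{V-j}(x)$ and $B=Z_{V-j}(a^jx)$. By Lemma \ref{lemAv} for $O=\{j\}$, the orders of $A$ and $B$ along $Y$ add up to at most $\codim Y$.

Suppose that $W$ has at least two points over a general point of $Y$. By (\ref{eqOne}) both orders are at least $m$, so $2m\le\codim Y\le\codim W$.

Otherwise $\dim Y=\dim W$, and (\ref{eqOne}) shows that both orders are at least $m-1$. Then $2m-2\le\codim Y=\codim W-1$, and in case of equality both orders equal $m-1$.
\end{proof}

\begin{lemma}\label{lemUnique}
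Two extremal subvarieties with a common basis $I$ are equal. An extremal subvariety with basis $I$ has only one point over a general point of $T_I$.
\end{lemma}

\begin{proof}
Let $W_1,W_2$ be extremal with basis $I$, possibly equal. They have the same dimension $e=|I|$ and the same multiplicity $m$, with $2m=n-e+1$. If one of the assertions fails, there is a subvariety $R\subset W_1\times_{T_I}W_2$ that dominates $T_I$ and is not contained in the diagonal.

Let $(p,q)\in R$ be general and let $O=\{i\mid p_i\ne q_i\}$. This set is nonempty and disjoint from $I$. The common projection $y$ of $p$ and $q$ to $T_{V\setminus O}$ is a general point of a subvariety $Y$ of dimension at least $e$. Let $\mu=\min_S\mu_Y(S)$. By Lemma \ref{lemAv}, $2\mu\le n-|O|-e$.

Expand $Z$ at $y$ in the variables outside $O$. By (\ref{eqExp}), some monomial of degree $\mu$ has a nonzero coefficient $f$, which is a multi-affine polynomial in the variables of $O$. It has order at least $m-\mu$ at the projections of both $p$ and $q$. Lemma \ref{lemTwo} gives $2m\le|O|+2\mu\le n-e$, a contradiction.
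\end{proof}

\begin{lemma}\label{lemCut}
Suppose $V=V_1\cup V_2$ with $V_1\cap V_2=\{j\}$ and $|V_1|,|V_2|\ge2$, and that no edge joins $V_1-j$ to $V_2-j$. Then the extremal subvarieties $W\subset T$ are the closures of the products $W_1W_2$ with $W_k\subset T_{V_k}$ extremal, and $m(W)=m(W_1)+m(W_2)-1$. No $b\ne1$ in $T$ satisfies $bW=W$.
\end{lemma}

\begin{proof}
The graphs on $V_1$ and $V_2$ are connected. Write $Z_{V_k}=A_k-x_jB_k$, so that
$$
Z=A_1A_2-x_jB_1B_2.
$$
Let $W$ be extremal of multiplicity $m$. Let $Y$ and $Y_k$ be the closures of its projections to $T_{V-j}$ and $T_{V_k-j}$. Let $\alpha_k,\beta_k$ be the orders of $A_k,B_k$ along $Y_k$. Lemmas \ref{lemAv} and \ref{lemBound} give
$$
\alpha_k+\beta_k\le\codim Y_k,\qquad \alpha_1+\alpha_2=\beta_1+\beta_2=m-1,\qquad \codim Y=2m-2 .
$$
Since $Y\subset Y_1\times Y_2$, it follows that $Y=Y_1\times Y_2$ and $\alpha_k+\beta_k=\codim Y_k$.

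At a general point $(y_1,y_2,\xi)$ of $W$, formula (\ref{eqOne}) gives
$$
\ini A_1\cdot\ini A_2=\xi\,\ini B_1\cdot\ini B_2 .
$$
The two factors on each side involve disjoint variables. Hence $\alpha_k=\beta_k$ and $\ini A_k=\varphi_k(y_k)\ini B_k$ for nonzero scalars $\varphi_k(y_k)$ with product $\xi$.

By (\ref{eqOne}), the closed subset of $Y_k\times K^*$ where $Z_{V_k}$ has order greater than $\alpha_k$ has exactly one point over a general $y_k$, namely $(y_k,\varphi_k(y_k))$. Let $W_k$ be its component dominating $Y_k$. It has codimension $2\alpha_k+1$, so it is extremal of multiplicity $\alpha_k+1$. By construction $W$ is the closure of $W_1W_2$.

Conversely, let $W_k$ be extremal of multiplicity $m_k$, with general point $(y_k,\xi_k)$. By Lemma \ref{lemBound} and (\ref{eqOne}), $\ini A_k=\xi_k\ini B_k$ and these forms have degree $m_k-1$. So $Z$ has order at least $m_1+m_2-1$ at $(y_1,y_2,\xi_1\xi_2)$. These points are dense in a subvariety of dimension $\dim W_1+\dim W_2$. Its codimension is $2(m_1+m_2-1)-1$, so it is extremal.

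Finally, let $b=(b',b'',b_j)$ preserve $W$. Then $b'Y_1=Y_1$, $b''Y_2=Y_2$, and
$$
\varphi_1(b'y_1)\,\varphi_2(b''y_2)=b_j\,\varphi_1(y_1)\,\varphi_2(y_2)
$$
for general $y_1,y_2$. Therefore $b'$ and $b''$ multiply $\varphi_1$ and $\varphi_2$ by constants $\lambda_1,\lambda_2$ with product $b_j$. So $(b',\lambda_1)$ preserves $W_1$ and $(b'',\lambda_2)$ preserves $W_2$. By the induction hypothesis both are trivial, and $b=1$.
\end{proof}

\begin{lemma}\label{lemFace}
Let $W$ be extremal of multiplicity $m$, with closure $\overline W\subset P$. Suppose that $x_j$ is not constant on $W$ and that $j$ is not a cut vertex. Let $D$ be a component of $\overline W\cap\{x_j=0\}$, respectively of $\overline W\cap\{x_j=\infty\}$. Then $D$ is the closure of a subvariety $Y\subset T_{V-j}$. Moreover $Y$, respectively $a^jY$, is extremal of multiplicity $m$ for $Z_{V-j}$.
\end{lemma}

\begin{proof}
Attach $O$, $S_0$ and $Y$ to $D$ as in (\ref{eqBd}). Then $j\in O$. Since $\dim Y=\dim W-1$, we have $\codim Y=2m-|O|$. As $\mult_D\Theta\ge m$, formula (\ref{eqBd}) gives
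$$
2\mu_Y(S)-\codim Y\ \ge\ |O|-2|S\triangle S_0|\ =\ \sum_{k\in O}(-1)^{|S_0\cap\{k\}|}(-1)^{|S\cap\{k\}|}
$$
for all $S\subset O$. The right side has average zero. By Lemma \ref{lemAv} we have equality for every $S$, and the right side is a linear combination of the functions $(-1)^{|S\cap N(C)|}$.

Distinct characters of the group $\{0,1\}^O$ are linearly independent. Hence some component $C$ of $G\setminus O$ has $N(C)=\{j\}$. If $O$ had another element, $j$ would separate it from $C$. So $O=\{j\}$. Taking $S=S_0$ gives $m(a^{S_0}Y)=m$, and $\codim Y=2m-1$.
\end{proof}

We call the subvarieties $Y$ in this lemma the \emph{faces} of $W$ at $x_j=0$, respectively at $x_j=\infty$. Both kinds exist, since $x_j$ maps $\overline W$ onto $\bP^1$.

\begin{proof}[Proof of Proposition \ref{propTr}]
Suppose the inequality fails. By Lemma \ref{lemBound}, both $W$ and $bW$ are extremal. They have the same bases, so $bW=W$ by Lemma \ref{lemUnique}. In particular $W$ is not a point. By Lemma \ref{lemCut}, $G$ has no cut vertex.

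Choose $j$ with $x_j$ not constant on $W$, and a face $Y$ at $x_j=0$. Let $b'$ be the projection of $b$ to $T_{V-j}$. Then $b'Y$ is also a face at $x_j=0$. Both are extremal by Lemma \ref{lemFace}, so $b'=1$ by the induction hypothesis. Thus $b$ moves every point of $W$ within its fiber over $T_{V-j}$. This contradicts the last assertion of Lemma \ref{lemBound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain} and Corollary \ref{corDeg}]
Let $D$ be a component of $\Sing_m(\Theta)$. If $D$ meets $T$, apply Lemma \ref{lemBound}. Otherwise $O\ne\emptyset$ in (\ref{eqBd}). Bounding the minimum by the average and using Lemma \ref{lemAv}, we get
$$
2m\le|O|+\codim Y=n-\dim D.
$$
This proves (i). Part (ii) is Proposition \ref{propTr} for a point. The corollary follows from (i) and Lemma \ref{lemDeg}.
\end{proof}

\begin{rmk}
The couplings must be nonzero. Take the complete graph on four vertices with one leaf at each vertex, and set $a_{ij}=0$ on all edges. Then
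$$
Z=\prod_{i=1}^4(1-y_i)-\sum_{j=1}^4x_j\prod_{i\ne j}(1-y_i)
$$
has order $3$ along a subvariety of codimension $4$.
\end{rmk}

\section{KdV solitons}\label{secKdV}

In this section and the next, $K$ has characteristic zero. The first lemma is the classical construction of special line bundles on a hyperelliptic curve, written for the curve obtained from $\bP^1$ by identifying $p_i$ with $-p_i$.

\begin{lemma}\label{lemExist}
Couplings of KdV type have an extremal subvariety of multiplicity $m$ for each $1\le m\le(n+1)/2$.
\end{lemma}

\begin{proof}
Consider the $n$ linear conditions $f(p_i)=y_if(-p_i)$ on polynomials $f(t)$ of degree less than $n$. By Vandermonde's formula their determinant is
$$
\Delta(y)=\sum_S(-1)^{|S|}y^S\prod_{i<j}(\epsilon_jp_j-\epsilon_ip_i),
$$
where $\epsilon_i=-1$ for $i\in S$ and $\epsilon_i=1$ otherwise. The four values $v_{\epsilon_i\epsilon_j}$ of the factor $\epsilon_jp_j-\epsilon_ip_i$ satisfy $v_{++}v_{--}/(v_{+-}v_{-+})=a_{ij}$. Hence $\Delta(y)$ is a nonzero multiple of $Z(\lambda y)$ for some $\lambda\in T$.

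Let $e=n-2m+1$. For a polynomial $u$ of degree $e$ with all $u(\pm p_i)\ne0$, put $y_i=u(p_i)/u(-p_i)$. Then $u,t^2u,\ldots,t^{2m-2}u$ satisfy the conditions. So the matrix has corank at least $m$, and $\ord_y\Delta\ge m$.

If $u$ and $w$ give the same $y$, then $u(t)w(-t)-u(-t)w(t)$ has $2n$ zeros and degree less than $2n$, so it vanishes. For general $u$ the polynomials $u(t)$ and $u(-t)$ are coprime, and then $w$ is proportional to $u$. The points $y$ therefore fill a subvariety of dimension $e$.
\end{proof}

For $a_{ij}\ne0,1$, equation (\ref{eqKdV}) is equivalent to
\begin{equation}\label{eqCos}
\frac{p_i}{p_j}+\frac{p_j}{p_i}=2\,\frac{1+a_{ij}}{1-a_{ij}},
\end{equation}
and it forces $p_i^2\ne p_j^2$.

\begin{lemma}\label{lemFour}
If $n\ge4$ and the couplings on every four vertices are of KdV type, then all the couplings together are of KdV type.
\end{lemma}

\begin{proof}
Fix vertices $1,2$ and a solution $(p_1,p_2)=(1,\rho)$ of (\ref{eqCos}). KdV parameters may be rescaled or inverted simultaneously. So every four-element set containing $1$ and $2$ has parameters extending $(1,\rho)$. The couplings $a_{1k},a_{2k}$ determine $p_k+p_k^{-1}$ and $\rho^{-1}p_k+\rho p_k^{-1}$. Since $\rho^2\ne1$, they determine $p_k$. Hence the parameters of these four-element sets agree with one another.
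\end{proof}

\begin{lemma}\label{lemThree}
If $G$ is a triangle and $\Theta$ has a singular point $p\in T$, then the couplings are of KdV type.
\end{lemma}

\begin{proof}
By Lemma \ref{lemDeg}, the weight $g(S)=a_Sp^S$ has degree at most one, and it is not constant. By Theorem \ref{thmMain} (ii), $\iota(p)=p$. So $g(V\setminus S)$ is a constant multiple of $g(S)$, by (\ref{eqSym}). In the spin variables $\sigma_i=\pm1$ this forces $g=c_1\sigma_1+c_2\sigma_2+c_3\sigma_3$. For $\{i,j,k\}=\{1,2,3\}$ we get
$$
a_{ij}=\frac{c_k^2-(c_i+c_j)^2}{c_k^2-(c_i-c_j)^2},\qquad\text{so}\qquad
2\,\frac{1+a_{ij}}{1-a_{ij}}=\frac{c_k^2-c_i^2-c_j^2}{c_ic_j}.
$$
Here $c_1c_2c_3\ne0$ because no coupling equals $1$. Choose $p_1,p_2$ satisfying (\ref{eqCos}). Then $(c_1p_1+c_2p_2)(c_1/p_1+c_2/p_2)=c_3^2$, so there is $p_3\in K^*$ with $\sum c_ip_i=\sum c_i/p_i=0$. These two relations imply (\ref{eqCos}) for the other two pairs.
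\end{proof}

\section{Proof of Theorem \ref{thmEq}}\label{secEq}

Part (i) follows from Lemma \ref{lemCut} by induction on the number of blocks.

For (ii), let $G$ have no cut vertex. Let $W$ be extremal of dimension $e\ge1$ and multiplicity $m\ge2$, so that $n=e+2m-1\ge e+3$. A \emph{circuit} is a minimal set $Q\subset V$ such that the $x_i$, $i\in Q$, are algebraically dependent on $W$. We denote by $h_Q$ the irreducible polynomial relation between them.

\medskip
\noindent\emph{Step 1. Each $h_Q$ is multi-affine.}
Let $i\in Q$ and extend $Q-i$ to a basis $I$. By Lemma \ref{lemUnique} and the assumption on the characteristic, $K(W)=K(x_I)$. The subfield $K(x_{Q-i})$ is algebraically closed in this field, so it contains $x_i$. Hence $h_Q$ has degree one in $x_i$.

\medskip
\noindent\emph{Step 2. If $x_j$ is not constant on $W$, then multiplication by $a^j$ maps the set of faces at $x_j=\infty$ onto the set of faces at $x_j=0$.}
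Take a face of either kind, with a basis $J$. The image of $\overline W$ in $(\bP^1)^{J\cup\{j\}}$ is irreducible and contains one of the divisors $x_j=0$, $x_j=\infty$ as a proper subset. So it is the whole space. Hence there is also a face of the other kind with basis $J$. Call the two faces $Y^0$ and $Y^\infty$. By Lemma \ref{lemFace}, $Y^0$ and $a^jY^\infty$ are extremal for the connected graph $G-j$. They are equal by Lemma \ref{lemUnique}.

\medskip
\noindent\emph{Step 3. For each circuit $Q$ there is $\lambda\in T_Q$ such that $h_Q$ is proportional to $Z_Q(\lambda x)$.}
This is clear if $|Q|=1$. Otherwise let $j\in Q$. Then $x_j$ is not constant on $W$. Write $h_Q=h_0-x_jh_1$, and view $h_0,h_1$ as nonzero multilinear forms on $(\bP^1)^{Q-j}$. Their zero sets are the images of $\overline W\cap\{x_j=0\}$ and of $\overline W\cap\{x_j=\infty\}$. Multilinear forms have no repeated factors. So Step 2 gives $h_1(x)=\lambda_jh_0(a^jx)$ for some $\lambda_j\ne0$.

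Writing $h_Q=\sum_S(-1)^{|S|}\gamma_Sx^S$, this says
$$
\gamma_{S\cup\{j\}}=\lambda_j\gamma_S\prod_{i\in S}a_{ij}\qquad(j\notin S).
$$
Therefore $\gamma_S=\gamma_\emptyset\lambda^Sa_S$, as claimed.

We note two consequences. The graph induced on $Q$ is connected, since $h_Q$ is irreducible. And no nontrivial translation of $T_Q$ preserves $\{h_Q=0\}$, since all $\gamma_S$ are nonzero.

\medskip
\noindent\emph{Step 4. The circuits are exactly the sets of $e+1$ vertices.}
Let $Q$ be a circuit, and let $F$ be the set of $i$ such that $x_i$ is algebraic over $K(x_Q)$ on $W$. Suppose $F\ne V$. Choose an edge $ij$ with $i\in F$ and $j\notin F$. The vertex $i$ belongs to a circuit $Q'\subset F$, and $(Q'-i)\cup\{j\}$ extends to a basis $I$.

There is a face $Y^\infty$ at $x_j=\infty$ with basis $I-j$. By Step 2, $a^jY^\infty$ is a face at $x_j=0$. Both project into the irreducible hypersurface $\{h_{Q'}=0\}$. Both projections are dense in it, since $Q'-i\subset I-j$. So this hypersurface is preserved by $a^j$. By Step 3, $a_{ij}=1$, a contradiction.

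Thus $F=V$ and $|Q|=e+1$. Any $e+1$ coordinates are dependent, so they form a circuit. In particular no coordinate is constant on $W$. By Step 3, any set of at least $e+1$ vertices induces a connected graph.

\medskip
\noindent\emph{Step 5. The case $e=1$.}
Each $x_j$ generates $K(W)$, so the normalization of $\overline W$ is $\bP^1$. By Lemma \ref{lemUnique}, $\iota(W)=W$. The involution $\iota$ acts nontrivially on $W$, so we can choose the coordinate $t$ on $\bP^1$ with $\iota(t)=-t$. It exchanges the zero and the pole of $x_j$. Hence
$$
x_j(t)=c_j\,\frac{t-p_j}{t+p_j}
$$
with $c_j,p_j\in K^*$. By Lemma \ref{lemFace}, $p_i\ne\pm p_j$ for $i\ne j$. Step 2 says that $x_i(p_j)=a_{ij}\,x_i(-p_j)$, and this is (\ref{eqKdV}).

\medskip
\noindent\emph{Step 6. The case $e\ge2$.}
Let $j\in V$. Since $n-2\ge e+1$, Step 4 shows that $G-j$ is connected and has no cut vertex. By Lemma \ref{lemFace} it has an extremal subvariety of dimension $e-1$ and multiplicity $m$. By induction on $e$, its couplings are of KdV type. This holds for every $j$, and $n\ge5$. Lemma \ref{lemFour} now completes the proof of (ii).

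\medskip
In (iii), existence is Lemma \ref{lemExist}. For $m=1$, uniqueness is the irreducibility of $\Theta$. Let $m\ge2$ and $e=n-2m+1$. The graph is complete, so by Step 4 every set of $e$ vertices is a basis of every extremal subvariety of multiplicity $m$; for $e=0$ this is trivial. Uniqueness follows from Lemma \ref{lemUnique}. \hfill$\Box$

\begin{proof}[Proof of Corollary \ref{corThree}]
By Theorem \ref{thmMain} (i) and Theorem \ref{thmEq} (i), $\dim\Sing_2(\Theta)=n-3$ if and only if some block $B$ has an extremal subvariety of multiplicity $2$. Such a subvariety has dimension $|B|-3$. If $|B|\ge4$, the block is of KdV type by Theorem \ref{thmEq} (ii). If $|B|=3$, it is so by Lemma \ref{lemThree}. The converse is Lemma \ref{lemExist}.
\end{proof}

\section{Proof of Theorem \ref{thmUnif}}\label{secUnif}

Suppose the locus of multiplicity at least $m$ on the abelian variety has a component of dimension $e$. Its preimage in the analytic torus is a closed analytic subvariety of pure dimension $e$. By \cite{Gu}, the image of such a subvariety under $x\mapsto(\log|x_i|)_i$ is a locally finite union of $e$-dimensional polytopes. The images of its $L$-points are dense in this set.

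The vectors with fewer than $e$ coordinates outside the respective groups $\bZ\log|q_i|$ form a locally finite union of affine spaces of dimension less than $e$. So there is a point $p\in(L^*)^n$ with $\ord_p\theta\ge m$ and $|p_i|\notin|q_i|^{\bZ}$ for at least $e$ indices $i$. After translating by a period we have $|q_i|<|p_i|\le1$ for all $i$. The set $C=\{i\mid |p_i|=1\}$ then has at most $n-e$ elements.

For every $k\in\bZ$ we have $|q_i|^{k(k-1)/2}|p_i|^k\le1$. Equality holds only for $k=0$, or for $k=1$ and $i\in C$. Hence $\theta(p(1+z))$ is a power series in $z$ with integral coefficients, and its reduction is $\overline Z_C(\overline p(1+z))$. Here $\overline Z_C$ is formed with the reduced couplings.

Reduction does not decrease the order. So $\overline Z_C$ has order at least $m$ at $\overline p$, and in particular $C\ne\emptyset$. By hypothesis the interaction graph of $\overline Z_C$ is complete. Theorem \ref{thmMain} over the residue field gives
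$$
2m\le|C|+1\le n-e+1 .
$$
This is (\ref{eqCM}). \hfill$\Box$

\end{document}
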